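# Support points attain the quasi-Monte Carlo rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** The support points of a distribution $F$ on $\mathbb R^p$ are the $n$ points closest to $F$ in energy distance. In simulations they compete with quasi-Monte Carlo (QMC), but the known error bounds are at best of order $n^{-1/2-1/(2p)}$. We prove that, in every dimension, support points integrate all smooth functions of polynomial growth with error $n^{-1}$ up to logarithms. This holds for a broad class of targets, including Gaussians, Gaussian mixtures and banana-shaped densities. For integrands of any smoothness $r>0$, the error is $n^{-\min(r/p,1)}$ up to logarithms, and no equal-weight rule does better. For arbitrary $F$ we prove two further $1/n$ bounds, one local and one with a dimension-free constant. A counterexample shows that the global rate needs a hypothesis on $F$. The upper bounds use only stability under the exchange of one point, and a polynomial-time algorithm produces point sets with this property.

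## 1. Introduction

This paper determines how accurately support points integrate smooth functions. Mak and Joseph [15] introduced these point sets to represent a distribution $F$ on $\mathbb R^p$ when each function evaluation is expensive. They minimize the energy distance $E(F,F_n)$ of Székely and Rizzo [19], where $F_n$ is the empirical distribution function (e.d.f.) of the $n$ points. Their theory rests on the Koksma–Hlawka-type bound
$$I(g;F,F_n)\equiv\Big|\int g\,d(F_n-F)\Big|\le \|g\|_{\mathcal G}\sqrt{E(F,F_n)},\tag{1}$$
where $\mathcal G$ is a Sobolev space of order $(p+1)/2$. From (1), Mak and Joseph obtained a logarithmic gain over the Monte Carlo (MC) rate $n^{-1/2}$. Classical QMC rules achieve $n^{-1}(\log n)^p$ [8], yet support points outperformed scrambled Sobol' points in their simulations. The first open problem listed in [15] is to find a rate that explains this.

Two lines of later work bear on the problem. The first concerns the minimal energy. Colasanto, Focardi, Fornasier and Mattesini [7] proved that $\min\sqrt E\asymp n^{-1/2-1/(2p)}$ for regular, full-dimensional, compactly supported targets. Sharp asymptotics by Hess-Childs, Rosenzweig and Serfaty are announced in [17]. Consequently (1) cannot give an exponent that stays away from $1/2$ as $p$ grows. The second line concerns errors smaller than (1) predicts. Brauchart, Saff, Sloan and Womersley [3] observed these numerically on the sphere. For differentiable kernels, Chen, Karvonen, Kanagawa, Briol and Oates [6] proved that stationary point sets improve the analogue of (1) by a factor $o(1)$. That result gives no rate and excludes the distance kernel.

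Our main result is that support points do attain the QMC rate. If $F$ has *soft tails* (Definition 3), then
$$I(g;F,F_n)\le n^{-\min(r/p,\,1)}(\log n)^{O(1)}$$
for every integrand of Hölder smoothness $r$ and polynomial growth. For each $r>0$ this exponent is the best possible for an equal-weight rule. The same points are therefore nearly optimal for all smoothness classes at once.

The key idea is to study the potential of $F_n-F$ instead of its energy. If no single point can be profitably moved, the potential lies above a $1/n$-Lipschitz function that touches it at the points. We turn this one-sided information into a local energy inequality of Caccioppoli type. We then iterate the inequality over shrinking balls and apply it across the level sets of the density. The scheme is borrowed from elliptic regularity theory [11]. Bootstraps on scales, based on a different construction, also give local laws for Coulomb and Riesz gases [1, 16].

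Section 2 proves the error bounds and the counterexample. Section 3 presents an algorithm whose output satisfies the same bounds. Section 4 gives two applications, and Section 5 lists open problems.

## 2. Support points and exchange stability

### 2.1. Definitions

Throughout, $p\ge2$, $F$ has finite mean, $Y,Y'$ are i.i.d. from $F$, and $\sigma=\mathbb E|Y-Y'|$. We identify distribution functions with measures. For a signed measure $\mu$ with zero mass and finite first moment, define the potential $V_\mu(x)=-\int|x-y|\,d\mu(y)$. Given points $x_1,\dots,x_n$, put $\nu=F_n-F$ and
$$V(x)=V_\nu(x)=\mathbb E|x-Y|-\frac1n\sum_{i=1}^n|x-x_i|,\qquad E=E(F,F_n)=\int V\,d\nu .$$
*Support points* minimize $E$ over $\mathcal X^n$, for a set $\mathcal X$ with $F(\mathcal X)=1$. The minimizers can depend on $\mathcal X$ [14], but our upper bounds hold for any choice.

Replacing $x_i$ by $y$ adds $(\delta_y-\delta_{x_i})/n$ to $\nu$. Expanding the quadratic form shows that this lowers $E$ by
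$$\frac2n\Big\{V(x_i)-\frac{|y-x_i|}n-V(y)\Big\}.\tag{2}$$

**Definition 1 (Exchange stability).** Let
$$W(y)=\max_i\Big\{V(x_i)-\frac{|y-x_i|}n\Big\},\qquad \eta=\int (W-V)_+\,dF .$$
We call $\eta$ the *defect* of the point set. The set is *stable* if $\eta\le n^{-3}$.

By (2), support points have $\eta=0$ and are stable. For every point set, $W$ is $1/n$-Lipschitz and $W(x_i)\ge V(x_i)$.

**Definition 2 (Spatial discrepancy).** Let $S(x)=x/|x|$, with $S(0)=0$, and let $S_F(z)=\mathbb E\,S(z-Y)$. Set
$$D(F,F_n)=\sup_{z\in\mathbb R^p}|S_F(z)-S_{F_n}(z)| .$$

The map $S_F$ is the spatial distribution function [4, 12], so $D$ is a rotation-invariant Kolmogorov–Smirnov distance. Note that $\nabla V=S_F-S_{F_n}$ almost everywhere. If $F$ has no atoms, then $D\ge1/n$ for every point set, because $S_F$ is continuous and $S_{F_n}$ oscillates by at least $2/n$ at $x_1$.

**Definition 3 (Soft tails).** $F$ has *soft tails* if it has a density $f$ and there are constants $A,a\ge1$ and a locally Lipschitz $U:\mathbb R^p\to[1,\infty)$ such that, almost everywhere,
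$$A^{-1}e^{-U}\le f\le Ae^{-U},\qquad |x|+|\nabla U(x)|\le A\,U(x)^a .$$

Examples include finite mixtures of nondegenerate Gaussians, products of Laplace or logistic laws, and logistic regression posteriors under Gaussian priors. So is any density proportional to $e^{-q}$ for a polynomial $q\ge c|x|-C$ with $c>0$, such as a banana-shaped density. The density need not be continuous or log-concave.

### 2.2. Theoretical properties

We prove five theorems. The first two hold without tail conditions. The third bounds the spatial discrepancy under soft tails, and the fourth converts this bound into optimal integration rates. The fifth shows that these rates fail for some $F$.

#### 2.2.1. A dimension-free bound

**Theorem 1 (Dimension-free rate).** For every $F$, every point set and every $z\in\mathbb R^p$,
$$\frac12E+\int|V-W(z)|\,dF\le\frac4n\,\mathbb E|Y-z|+2\eta .\tag{3}$$
Consequently, if $g(x)=c+\mathbb E[|x-Y|h(Y)]$ with $\mathbb Eh(Y)=0$ and $|h|\le1$, then
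$$I(g;F,F_n)\le4\sigma/n+2\eta .$$

The proof uses the following lemma, which is also the starting point for the later results.

**Lemma 1 (Exchange inequality).** Let $u=V-W(z)$. For measurable $0\le\phi\le1$,
$$\int\phi u\,d\nu+\int\phi|u|\,dF\le\frac1n\int\phi(x)|x-z|\,d(F_n+2F)(x)+2\eta .$$

*Proof.* The left side equals $\int\phi u\,dF_n+2\int\phi u_-\,dF$. At the points, $u(x_i)\le W(x_i)-W(z)\le|x_i-z|/n$. At every $x$, $u_-(x)\le|x-z|/n+(W-V)_+(x)$. ∎

*Proof of Theorem 1.* We first show that
$$\int|x-z|\,dF_n\le2\,\mathbb E|Y-z|+nE/2 .\tag{4}$$
If $\alpha\in\{0\}\cup[1/n,1]$ and $\beta\ge0$, then $\alpha\le2\beta+n(\alpha-\beta)^2$. Indeed, for $\alpha\ge 1/n$ we have $n(\alpha-\beta)^2\ge(\alpha-\beta)^2/\alpha\ge\alpha-2\beta$.

On the real line, apply this to the masses that $F_n$ and $F$ give to $(t,\infty)$ for $t>z$, and to $(-\infty,t]$ for $t<z$. Integrating in $t$ and using $E=2\int(F_n-F)^2$ gives (4). In $\mathbb R^p$, average the one-dimensional inequality over projections onto a uniform direction $\theta$. The average of $|\theta\cdot x|$ is a fixed multiple of $|x|$, so (4) follows.

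Lemma 1 with $\phi=1$, together with (4), gives (3). For $g$ as stated, Fubini's theorem gives $\int g\,d\nu=-\int(V-W(z))h\,dF$. Now choose $z$ with $\mathbb E|Y-z|\le\sigma$. ∎

#### 2.2.2. Local accuracy

**Theorem 2 (Sharp local rate).** Suppose that on an open set $O$, $F$ has a density with $0<f_0\le f\le\lambda f_0$. Let $K\subset O$ be compact. For all large $n$, every stable point set satisfies
$$\sup_{z\in K}|S_F(z)-S_{F_n}(z)|\le C(p,\lambda)/n .$$

We first collect four facts about the space $\mathcal G$. Unless stated otherwise, constants $C$ in this subsection depend only on $p$. Put $s=(p+1)/2$, and recall that $|x|=c_p\int(1-\cos\xi\cdot x)|\xi|^{-p-1}d\xi$. We take $\mathcal G$ to be the space of real functions
$$g(x)=g(0)+\int(e^{i\xi\cdot x}-1)\tilde g(\xi)\,d\xi\quad\text{with}\quad[g]^2\equiv c_p^{-1}\int|\tilde g|^2|\xi|^{p+1}d\xi<\infty .$$
Write $\langle\cdot,\cdot\rangle$ for the associated semi-inner product. Constants have seminorm zero, and $\mathcal G$ contains the Sobolev space $H^s$.

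Fix $\rho\in C_c^\infty(B(0,1/2))$ with integral one and vanishing moments of orders $1,\dots,2p$. Let $\rho_\tau=\tau^{-p}\rho(\cdot/\tau)$. For a set $\Omega$, let $\Omega^t$ be its open $t$-neighborhood. The integer $m=m(p)$ below is fixed and sufficiently large.

**(P1)** The formula for $|x|$ gives $\tilde V_\mu=c_p\hat\mu\,|\xi|^{-p-1}$. Hence $V_\mu\in\mathcal G$ and $\langle g,V_\mu\rangle=\int g\,d\mu$. In particular,
$$[V]^2=E,\qquad|g(x)-g(y)|\le[g]\sqrt{2|x-y|}.$$

**(P2)** If $g\in\mathcal G$, $\beta\in C_c^\infty$ and $0<\tau\le1$, then $\beta g\in H^s$ and
$$\|\beta g\|_{H^{p/2}}^2\le C\|\beta\|_{C^m}^2\Big\{\tau[g]^2+\tau^{-2p}\Big(\int_{(\operatorname{supp}\beta)^\tau}|g|\Big)^2\Big\}.$$
Indeed, $|1-\hat\rho(\xi)|\le C\min(1,|\xi|^{2p+1})$. So $g-\rho_\tau*g$ lies in $H^s$ and has $H^{p/2}$ norm at most $C\tau^{1/2}[g]$. On $\operatorname{supp}\beta$, the function $\rho_\tau*g$ depends only on the restriction of $g$ to $(\operatorname{supp}\beta)^\tau$, and $\|\rho_\tau\|_{H^{p/2}}\le C\tau^{-p}$.

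**(P3)** Let $\Lambda=(2\pi)^{-p}c_p^{-1}(-\Delta)^s$. Away from the origin, the convolution kernel of $\Lambda$ is a multiple of $|x|^{-2p-1}$, the multiple being zero for odd $p$. For $\varphi\in C_c^\infty$, (P1) shows that $V_{\Lambda\varphi}-\varphi$ is constant, so $\langle g,\varphi\rangle=\int g\,\Lambda\varphi$. Suppose $g_1,g_2\in\mathcal G$ have disjoint supports, one of them compact. Mollifying that function gives
$$|\langle g_1,g_2\rangle|\le C\iint\frac{|g_1(x)g_2(y)|}{|x-y|^{2p+1}}\,dx\,dy .$$

**(P4)** If $\chi$ and all its derivatives are bounded and $g\in H^s$, then
$$\big|[\chi g]^2-\langle\chi^2g,g\rangle\big|\le C\|\chi\|_{C^m}^2\|g\|_{H^{p/2}}^2 .$$
The difference on the left is the pairing of $\chi g$ with $\Lambda(\chi g)-\chi\Lambda g$. Up to an operator bounded on $L^2$, $\Lambda$ is a pseudodifferential operator with symbol in $S_{1,0}^{p+1}$. By the symbolic calculus [18, Chapter VI], the commutator of such an operator with $\chi$ has symbol in $S_{1,0}^p$. It therefore maps $H^{p/2}$ to $H^{-p/2}$, with norm controlled by finitely many derivatives of $\chi$.

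We measure the potential near $z$, at scale $t$, by
$$T(z,t;c)=t^p\int\frac{|V(x)-c|}{(t+|x-z|)^{2p+1}}\,dx,\qquad T(z,t)=T(z,t;W(z)).$$
Under a dilation of $\mathbb R^p$, the quantities $V$, $W$, $\eta$ and $E$ scale as lengths, while $T$ is unchanged. Call a smooth function $\varphi$ a *bump* if $|\partial^\alpha\varphi(x)|\le(1+|x|)^{-2p-1}$ for all $|\alpha|\le2p+2$.

**Lemma 2 (Testing).** For every point set, every bump $\varphi$, and all $z$, $t$ and $c$:

(a) $\big|\int\varphi((x-z)/t)\,d\nu(x)\big|\le C\min\{T(z,t;c),\,D(F,F_n)\}$;

(b) $F_n(B(z,2t))+|S_F(z)-S_{F_n}(z)|\le C\{F(B(z,4t))+T(z,t;c)\}$.

*Proof.* Take $z=0$ and $t=1$.

(a) Use a partition of unity at unit scale to write $\varphi=\sum_{k\in\mathbb Z^p}\varphi_k$. The Fourier integral near $k$, and (P3) away from $k$, give
$$|\Lambda\varphi_k(x)|\le C(1+|k|)^{-2p-1}(1+|x-k|)^{-2p-1}.$$
These bounds sum to at most $C(1+|x|)^{-2p-1}$. Since $\int\varphi_k\,d\nu=\int(V-c)\Lambda\varphi_k$, the bound by $T$ follows. The potential $V$ is $D$-Lipschitz, so $T(0,1;V(0))\le CD$.

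(b) The bound on $F_n(B(0,2))$ follows from (a) applied to a cutoff. Next, let $\zeta$ be a smooth cutoff equal to $1$ on $B(0,1)$ and supported in $B(0,2)$. Split
$$S=\rho*S+(1-\zeta)(S-\rho*S)+\zeta(S-\rho*S).$$
In $S_F-S_{F_n}=-S*\nu$, the first part contributes $\nabla\rho*(V-c)$, which is at most $CT$ at the origin. By Taylor's theorem and the vanishing moments of $\rho$, each coordinate of the second part is a constant multiple of a bump. The third part contributes at most $C(F+F_n)(B(0,2))$. ∎

The next lemma is the main estimate. Apart from the defect and a term carrying a factor $1/n$, it bounds a quantity that is *linear* in $u$ by one that is *quadratic* in $u$.

**Lemma 3 (Local energy inequality).** Let $\Omega$ be a nonempty Borel set such that $\Omega$ or $\Omega^c$ is bounded. Let $t>0$ and $u=V-W(z)$. There is a smooth $\chi$ with $1_\Omega\le\chi\le1_{\Omega^t}$ and $\chi u\in\mathcal G$ such that
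$$[\chi u]^2+\int_\Omega|u|\,dF\le C(\mathcal E_0+\mathcal E_1),$$
where
$$\mathcal E_0=\eta+\frac1n\int_{\Omega^t}|x-z|\,d(F+F_n),$$
$$\mathcal E_1=t^{-2p-1}\Big(\int_{\Omega^t\setminus\Omega}|u|\Big)^2+\int_{\Omega^t}\int_{\Omega^c}\frac{|u(x)u(y)|}{(t+|x-y|)^{2p+1}}\,dy\,dx .$$

*Proof.* By scaling, take $t=1$. Let $d(x)=\operatorname{dist}(x,\Omega)$. For $j\ge1$ put $r_j=1-2^{-j}$ and $h_j=2^{-j}/10$, so that $r_{j+1}=r_j+5h_j$. Mollifying indicators gives smooth $[0,1]$-valued functions, with $C^m$ norms at most $C2^{mj}$, such that:

- $\chi_j=1$ where $d\le r_j$, and $\chi_j=0$ where $d\ge r_j+h_j$;
- $\beta_1=1$ where $d\le r_j-2h_j$, and $\beta_1=0$ where $d\ge r_j-h_j$;
- $\beta_3=0$ where $d\le r_j+2h_j$, and $\beta_3=1$ where $d\ge r_j+3h_j$.

Each is constant outside a compact set, so by (P2) multiplication by it preserves $\mathcal G$. The function $\beta_2=1-\beta_1-\beta_3$ has compact support. Put $u_i=\beta_iu$ and define the symmetric form
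$$Q(v,w)=\langle\chi_jv,\chi_jw\rangle-\tfrac12\langle\chi_j^2v,w\rangle-\tfrac12\langle v,\chi_j^2w\rangle .$$
By (P1), $\langle\chi_j^2u,u\rangle=\int\chi_j^2u\,d\nu$. Lemma 1 with $\phi=\chi_j^2$ therefore gives
$$e_j\equiv[\chi_ju]^2+\int\chi_j^2|u|\,dF\le2\mathcal E_0+Q(u,u).$$

Since $\chi_ju_1=u_1$ and $\chi_ju_3=0$,
$$\begin{aligned}Q(u,u)-Q(u_2,u_2)&=Q(u_1+u_3,\,u+u_2)\\&=-\tfrac12\langle u_1,(1-\chi_j)^2(u+u_2)\rangle-\tfrac12\langle u_3,\chi_j^2(u+u_2)\rangle .\end{aligned}$$
In each pairing, both functions are bounded by $2|u|$ and their supports are at least $h_j$ apart. One support lies in $\Omega^1$ and the other in $\Omega^c$, so one of them is compact. By (P3), both pairings are at most $C2^{(2p+1)j}\mathcal E_1$ in absolute value.

The $h_j$-neighborhood of $\operatorname{supp}\beta_2$ lies in $\Omega^1\setminus\Omega$, and $\chi_{j+1}=1$ there. Apply (P4), and then (P2) with $g=\chi_{j+1}u$. For $\tau\le h_j$ this gives
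$$|Q(u_2,u_2)|\le C_12^{4mj}\big(\tau e_{j+1}+\tau^{-2p}\mathcal E_1\big),$$
where we may assume $C_1\ge10$. Let $k=4m(2p+1)$, $\theta=2^{-k-1}$ and $\tau=\theta2^{-4mj}/C_1$. Then
$$e_j\le2\mathcal E_0+\theta e_{j+1}+C2^{kj}\mathcal E_1 .$$
Either all the $\chi_j$ or all the $1-\chi_j$ are supported in one compact set, and $u$ is locally in $H^s$. Hence $e_j=O(2^{2mj})$, and $\theta^je_j\to0$. Iterating the last inequality gives $e_1\le C(\mathcal E_0+\mathcal E_1)$. Take $\chi=\chi_1$. ∎

**Lemma 4 (Descent through scales).** For each $\lambda\ge1$ there are $\varepsilon\in(0,1)$ and $C$, depending only on $p$ and $\lambda$, with the following property. Suppose the point set is stable, $F$ has a density with $f_0\le f\le\lambda f_0$ on $B(z,4t_0)$, $f_0\le n$, and
$$T(z,t_0)+1/n\le\varepsilon f_0t_0^p .\tag{5}$$
Then $|S_F(z)-S_{F_n}(z)|\le C/n$.

*Proof.* Constants may now depend on $\lambda$. Let $u=V-W(z)$, $t_j=2^{-j}t_0$ and $v_j=f_0t_j^p$. Define
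$$\tau_j=\frac{T(z,t_j)}{v_j}=\frac1{f_0}\int\frac{|u(x)|\,dx}{(t_j+|x-z|)^{2p+1}},\qquad \ell_j=\frac1{f_0t_j^{2p+1}}\int_{B(z,t_j)}|u| .$$
By (5), $\tau_0\le\varepsilon$ and $\ell_0\le C\varepsilon$. Splitting into dyadic annuli gives
$$\tau_{j+1}\le C(\tau_0+\ell_0+\dots+\ell_j).\tag{6}$$

Let $J\ge0$ be the largest index with $nv_J\ge1/\varepsilon$. For $j\le J$ we have $t_j^p\ge n^{-2}$. Hence $t_j\ge1/n$, and $\eta\le t_jv_j/n$.

For $1\le j\le J$, apply Lemma 3 with $\Omega=B(z,t_j)$ and $t=t_j$. Its left side is at least $t_jv_j^2\ell_j$. By Lemma 2(b), $\mathcal E_0\le Ct_jv_j(1+\tau_j)/n$. For $x\in\Omega^t=B(z,t_{j-1})$ we have $t_j+|x-y|\ge(t_j+|y-z|)/3$. Together with $\ell_{j-1}\le C\tau_j$, this gives $\mathcal E_1\le Ct_jv_j^2\tau_j\ell_{j-1}$. Thus, for some $C_2\ge1$,
$$\ell_j\le C_2\Big\{\frac{1+\tau_j}{nv_j}+\tau_j\ell_{j-1}\Big\}.\tag{7}$$

Suppose that $\tau_i\le1/(2C_2)$ for all $i\le j$, where $j\le J$. Since $\sum_{i\le J}1/(nv_i)\le2\varepsilon$, summing (7) gives
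$$\ell_0+\dots+\ell_j\le2\ell_0+8C_2\varepsilon .$$
Then (6) gives $\tau_{j+1}\le C\varepsilon$, which is at most $1/(2C_2)$ for small $\varepsilon$. By induction $\tau_J\le1$, so $T(z,t_J)\le v_J\le2^p/(\varepsilon n)$. Lemma 2(b) at scale $t_J$ finishes the proof. ∎

*Proof of Theorem 2.* By (3) and (P1), a stable set satisfies
$$|V(x)-W(z)|\le\int|V-W(z)|\,dF+\sqrt{2E\cdot\mathbb E|x-Y|}\le C\sqrt{(1+|x|)/n}\tag{8}$$
for $z\in K$, with $C=C(F,K)$. Fix $t_0$ with $K^{4t_0}\subset O$. By (8), $T(z,t_0)\to0$ uniformly on $K$, so Lemma 4 applies for large $n$. ∎

In words, support points have the smallest possible order of spatial discrepancy wherever the density is bounded above and below. For odd $p$, the measure $\nu$ is a differential operator of order $p$ applied to $S_F-S_{F_n}$, by (P3); this inversion formula is due to Konen [13]. Theorem 2 then gives $I(g;F,F_n)\le C\|\nabla^pg\|_{L^1}/n$ for smooth $g$ supported in $K$, with no logarithm.

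#### 2.2.3. Global accuracy

Lemma 4 gives nothing in the tails, where there are too few points to constrain the potential. We handle the whole tail region at once, using Lemma 3 with an unbounded set $\Omega$.

**Theorem 3 (Spatial discrepancy).** Let $F$ have soft tails. For all large $n$, every stable point set satisfies
$$\frac1n\le D(F,F_n)\le C\,\frac{(\log n)^{c_0ap}}n ,$$
where $C$ depends only on $F$ and $c_0$ is an absolute constant.

*Proof.* The lower bound was noted after Definition 2. Put $L=\log n$ and $R=A(2L)^a$. Write $X\lesssim X'$ if $X\le CR^{cp}X'$, with $C$ depending only on $F$ and $c$ absolute.

By Definition 3, $|x|\le R$ on $\{U\le2L\}$, and $\min(U,2L)$ is $R$-Lipschitz. Summing over the sets $\{j<U\le j+1\}$ gives, for $b\ge0$ and $k\le2L$,
$$\int_{U>k}(1+|x|)^b\,dF\le C_bR^{p+b}e^{-k}.\tag{9}$$

Let $u=V-W(0)$ and $M=T(0,1)+1/n$. By (8), $M\le Cn^{-1/2}$. By Lemma 2(a), for smooth $\varphi$,
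$$\Big|\int\varphi\,d\nu\Big|\lesssim M\quad\text{if }\operatorname{supp}\varphi\subset B(0,2R)\text{ and }\|\varphi\|_{C^{2p+2}}\lesssim1 .\tag{10}$$
Let $\zeta$ be a smooth cutoff at scale $R$, equal to $1$ for $|x|\le R$ and supported in $B(0,2R)$. The first three steps show that $M\lesssim1/n$.

*Step 1: the number of points in the tail.* For $-1\le k\le L$, the sets $\{U\le k-1\}$ and $\{U>k\}$ are at least $1/R$ apart. Apply (10) to a cutoff equal to $1$ on the first and $0$ on the second. With (9), this gives
$$F_n(U>k)\lesssim e^{-k}+M .\tag{11}$$

*Step 2: distant points.* We claim that
$$\frac1n\sum_{|x_j|>3R}|x_j|\lesssim M .\tag{12}$$
Let $Z$ have mean zero and a fixed smooth density supported in the unit ball. Put
$$H(x,y)=\mathbb E|x-Z|+\mathbb E|y-Z|-|x-y| .$$
The triangle inequality gives $0\le H(x,y)\le2(1+|y|)$. Since $f$ is bounded below on the unit ball, the definitions of $W$ and $\eta$ give
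$$\int H(x_i,y)\,d\nu(y)=V(x_i)-\mathbb EV(Z)\le\frac1n\mathbb E|x_i-Z|+C\eta .$$
Suppose $|x_i|>3R$. Then (10) applies to $\zeta H(x_i,\cdot)$, and (9) bounds $\int(1-\zeta)H(x_i,\cdot)\,dF$. Hence
$$\frac1n\Big\{\sum_{|x_j|>3R}H(x_i,x_j)-\mathbb E|x_i-Z|\Big\}\lesssim M .$$

Cover $\mathbb R^p$ by $C(p)$ cones of angular diameter at most $\pi/3$. In a cone containing points of norm above $3R$, let $x_i$ be the farthest. The term $j=i$ equals $2\mathbb E|x_i-Z|\ge\mathbb E|x_i-Z|+|x_i|$. For any other $x_j$ in the cone, $|x_i-x_j|\le|x_i|$, so $H(x_i,x_j)\ge|x_j|$. The remaining terms are nonnegative. Summing over the cones proves (12).

*Step 3: level sets.* For an integer $0\le k\le L$, let $J_k=\int_{U\le k}|u|\,dx$. Then $J_0=0$ and $J_k\lesssim M$. Apply Lemma 3 with $\Omega=\{U>k\}$, $t=1/R$ and $z=0$, noting that $\Omega^t\subset\{U>k-1\}$.

By (9), (11) and (12), $\mathcal E_0\lesssim(e^{-k}+M)/n$. For $y\in\Omega^c$ we have $1+|x|\le2R^2(t+|x-y|)$, so $\mathcal E_1\lesssim MJ_k$. Writing $\chi^{(k)}$ for the cutoff from Lemma 3, we obtain
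$$[\chi^{(k)}u]^2+\int_{U>k}|u|\,dF\lesssim\frac{e^{-k}+M}n+MJ_k .\tag{13}$$

On $\{k<U\le k+1\}$ we have $f\ge e^{-k-1}/A$. Thus (13) gives
$$J_{k+1}-J_k\lesssim(1+e^kM)/n+e^kMJ_k .$$
Summing over $k<K$, we find a number $P$ with $1\le P\lesssim1$ such that, for all integers $0\le K\le L$,
$$J_K\le P\Big\{\frac{1+e^KM}n+e^KMJ_K\Big\}.$$

Choose $K=\lfloor\log(1/(2PM))\rfloor$. Since $1/n\le M\le Cn^{-1/2}$, we have $L/3\le K\le L$ for large $n$. With this choice $Pe^KM\le1/2$, so the last term can be absorbed on the left. Therefore $J_K\lesssim1/n$. We also have $e^{-K}\le 2ePM\lesssim M$. Inserting both bounds in (13) gives
$$[\chi^{(K)}u]^2\lesssim M/n .$$

For large $n$, $U(0)\le K-1$, so $\chi^{(K)}(0)=0$. By (P1), $|u(x)|\lesssim\sqrt{|x|M/n}$ on $\{U>K\}$. Hence
$$M\le\frac1n+J_K+\int_{U>K}\frac{|u(x)|\,dx}{(1+|x|)^{2p+1}}\lesssim\frac1n+\sqrt{\frac Mn},$$
which implies $M\lesssim1/n$.

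*Step 4: the uniform bound.* If $|z|>3R$, apply (10) to $\zeta S(z-\cdot)$. The rest of $\int S(z-y)\,d\nu(y)$ is at most $(F+F_n)(U>L)$, which is $\lesssim1/n$ by (9) and (11).

If $|z|\le3R$, let $t_0=1/(4R)$ and $f_0=e^{-U(z)-1}/A$. Since $|W(z)-W(0)|\le3R/n$, we have $T(z,t_0)\lesssim M\lesssim1/n$. Take $\varepsilon$ from Lemma 4 with $\lambda=e^2A^2$.

If (5) holds, then $U(z)\le L$, so $f_0\le f\le\lambda f_0$ on $B(z,4t_0)$ and Lemma 4 gives the bound $C/n$. If (5) fails, then $e^{-U(z)}\lesssim1/n$. In that case $F(B(z,4t_0))\lesssim1/n$, and Lemma 2(b) gives $|S_F(z)-S_{F_n}(z)|\lesssim1/n$. ∎

#### 2.2.4. Error convergence rate

For $r>0$ and $b\ge0$, define the weighted Hölder norm
$$\|g\|_{r,b}=\sup_x\,(1+|x|)^{-b}\|g\|_{C^r(B(x,1))}.$$

**Theorem 4 (Optimal rate at every smoothness).** Let $F$ have soft tails, and let $r>0$ and $b\ge0$. There is $c=c(p,a,r,b)$ such that the following hold for all large $n$.

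(a) Every stable point set, and in particular every set of support points, satisfies
$$I(g;F,F_n)\le\|g\|_{r,b}\,(\log n)^c\,n^{-\min(r/p,1)}\quad\text{for all }g .$$

(b) For every set of $n$ points there is a nonzero $g\in C_c^\infty$ with
$$I(g;F,F_n)\ge\|g\|_{r,0}\,(\log n)^{-c}\,n^{-\min(r/p,1)} .$$

*Proof.* We keep the notation of the previous proof, but $\lesssim$ may now hide powers of $\log n$ that depend on $r$ and $b$.

(a) We may assume $r\le p$ and $\|g\|_{r,b}=1$. Since $M\lesssim1/n$, (11) and (12) give $F_n(|x|>R)\lesssim1/n$ and $\max_i|x_i|\lesssim1$. With (9), the error for $(1-\zeta)g$ is $\lesssim1/n$.

Put $g_j=\rho_{2^{-j}}*(\zeta g)$. Taylor's theorem and the vanishing moments of $\rho$ give
$$\|\zeta g-g_j\|_\infty\lesssim2^{-jr},\qquad\|\partial^\alpha(g_{j+1}-g_j)\|_\infty\lesssim2^{j(|\alpha|-r)}\quad(|\alpha|\le 2p+2).$$
A partition of unity writes $g_{j+1}-g_j$ as a combination of $O((2^jR)^p)$ translated bumps at scale $2^{-j}$, with coefficients $\lesssim2^{-jr}$. By Lemma 2(a) and Theorem 3, its error is $\lesssim2^{j(p-r)}/n$. In the same way, the error for $g_0$ is $\lesssim1/n$. Sum over $j<J$, where $2^J\asymp n^{1/p}$, and bound the error for $\zeta g-g_J$ by twice its supremum norm. The total is $\lesssim n^{-r/p}$.

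(b) For $r\le p$ we use Bakhvalov's argument [2]. Divide $[0,1]^p$ into $k^p$ equal cubes, where $k=\lceil(2n)^{1/p}\rceil$. At least half of them have no point in their interior. On each of these, place a rescaled copy of a fixed nonnegative smooth cutoff, of height $k^{-r}$. The sum has bounded $C^r$ norm and error of order $k^{-r}$.

For $r>p$, choose $z$ with $U(z)=L$, and let $t=1/(2R)$. On $B(z,2t)$ we have $f\asymp1/n$, so $F(B(z,2t))\le1/(2n)$ for large $n$. If $B(z,t)$ contains a point, a cutoff equal to $1$ there and supported in $B(z,2t)$ has error at least $1/(2n)$. Otherwise, a cutoff supported in $B(z,t)$ has error of order $t^p/n$. Both cutoffs have $C^r$ norm $O(R^r)$. ∎

In particular, support points of a Gaussian or banana-shaped target estimate means, covariances and all higher moments with error $n^{-1}$ up to logarithms. The same holds for the oscillatory test function under the normal distribution in [15, Section 4.2].

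#### 2.2.5. Failure for general distributions

Theorem 1 might suggest that the QMC rate for smooth integrands holds for every $F$. It does not, even for a quadratic integrand on a bounded set. Below, $\mathcal X$ may be $\mathbb R^p$ or the closed unit ball $\bar B$.

**Theorem 5 (Counterexample).** Let $p\ge5$ be odd. There is a continuous distribution function $F$, supported in $\bar B$, such that for infinitely many $n$ every set of support points satisfies
$$I(|x|^2;F,F_n)>\frac{n^{-1/2-1/(p-1)}}{\log n}.\tag{14}$$

The proof needs a way to certify that a given point set is the global minimizer.

**Lemma 5 (Cost of moving separated points).** Let $F_n$ be the e.d.f. of a set $X$ of $n$ points at mutual distances at least $h$. Let $F_n'$ be the e.d.f. of any $n$ points. If $\phi$ is 1-Lipschitz and $|\phi|\le h$, then
$$\Big|\int\phi\,d(F_n'-F_n)\Big|\le C(p)\,nE(F_n,F_n').$$

*Proof.* Let $B=B(0,h/4)$ and $N=n1_B*(F_n'-F_n)$. The function $N$ takes integer values, and $|\hat1_B(\xi)|^2\le Ch^{p-1}|\xi|^{-p-1}$. By Plancherel's theorem,
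$$\int|N|\le\int N^2\le Cn^2h^{p-1}E(F_n,F_n').$$
Define $\beta=\phi(x)/|B|$ on $x+B$ for each $x\in X$, and $\beta=C_3h^{1-p}$ elsewhere. Then $\beta*1_B=\phi$ on $X$.

A ball $y+B$ meets at most one of the balls $x+B$. The fraction of its volume outside them is at least $c\min\{1,\operatorname{dist}(y,X)/h\}$. So $\beta*1_B\ge\phi$ everywhere once $C_3$ is large. Hence
$$n\int\phi\,d(F_n'-F_n)\le\int\beta N\le Cn^2E(F_n,F_n').$$
The same argument applies to $-\phi$. ∎

*Proof of Theorem 5.* We construct discrete distributions whose support points are known exactly, and then apply Baire's theorem.

Since $p$ is odd, $s$ is an integer and $\Lambda$ is a differential operator. Let $\vartheta\ge0$ be smooth, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. For small $h$, put
$$\psi(x)=h^{s+1}\,\vartheta\Big(\frac{|x|-1}h\Big)\int_1^{|x|}(t^2-1)^{s-2}t^{1-p}\,dt .$$
Then $\psi\ge0$, and $\psi=0$ on $\bar B$. The integral is a combination of $1$ and the functions $|x|^{2j+2-p}$ with $0\le j\le s-2$, all annihilated by $\Delta^s$ away from the origin. It vanishes to order $s-1$ at $|x|=1$. Hence $q=\Lambda\psi$ is supported in the shell $1\le|x|\le1+h$, and $|q|\le C$.

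At infinity, $\psi=\text{const}-h^{s+1}/|x|+O(|x|^{-3})$. Integration by parts gives $\int q=0$ and $V_q=\psi+\text{const}$. Since $q$ is radial, expanding $|x-y|$ gives
$$V_q(x)=-\frac{p-1}{2p|x|}\int|y|^2q\,dy+O(|x|^{-2}).$$
Therefore $\int|y|^2q\,dy=2ph^{s+1}/(p-1)$.

For each $y$ in the shell, choose measurably a cube of $(p+3)^p$ points of $h\mathbb Z^p$ inside $\bar B\cap B(y,Ch)$. Tensor Lagrange interpolation on this cube gives bounded weights $\omega_x(y)$ that reproduce the value at $y$ of every polynomial of degree at most $p+2$. Let
$$q_h=\sum_x\Big(\int\omega_x(y)q(y)\,dy\Big)\delta_x .$$
This measure has $O(h^{1-p})$ atoms, each of size $O(h^p)$. Its moments up to order two equal those of $q$.

By Taylor's theorem, the function $z\mapsto|z-y|-\sum_x\omega_x(y)|z-x|$ is bounded by $Ch(1+|z-y|/h)^{-p-2}$. Its gradient is bounded by $C(1+|z-y|/h)^{-p-3}$. Integrating against $q$ gives
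$$V_{q_h}=\psi+\text{const}+Ch^p\phi,$$
with $\phi$ as in Lemma 5.

Now fix any distribution $F^0$ on $\bar B$, and let $n=\lceil h^{1-p}\log(1/h)\rceil$. Choose a set $X$ of $n$ distinct points of $h\mathbb Z^p\cap\bar B$ that contains the atoms of $q_h$. Since $h^{1-p}\ll n\ll h^{-p}$, we can arrange that its e.d.f. $F_n$ tends weakly to $F^0$ as $h\to0$. For small $\epsilon=\epsilon(p)>0$,
$$F=F_n-\frac{\epsilon}{nh^p}\,q_h$$
is a probability measure, and it also tends to $F^0$.

Since $\psi\ge0$ and $\psi=0$ on $X$, Lemma 5 gives, for any $n$-point e.d.f. $F_n'$,
$$E(F,F_n')-E(F,F_n)=E(F_n,F_n')+\frac{2\epsilon}{nh^p}\int V_{q_h}\,d(F_n'-F_n)\ge(1-C\epsilon)E(F_n,F_n').$$
So for small $\epsilon$, $X$ is the unique set of $n$ support points of $F$. Its error for $|x|^2$ is a constant multiple of
$$n^{-1}h^{-(p-3)/2}\asymp n^{-1}(n/\log n)^{1/2-1/(p-1)},$$
and (14) holds for small $h$.

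Let $\mathcal O_k$ be the set of distributions on $\bar B$ for which, for some $n\ge k$, all sets of support points satisfy (14). We have shown that $\mathcal O_k$ is dense in the weak topology. It is also open. Indeed, for fixed $n$, (4) and the bound $E\le\sigma/n$ confine support points to a compact set, and limits of minimizers are minimizers for the limit distribution.

The distributions giving mass less than $1/k$ to every hyperplane also form an open dense set. By Baire's theorem, some $F$ lies in all of these sets. ∎

### 2.3. Comparison with MC and existing QMC methods

For integrands with $p$ derivatives, Theorem 4 raises the error exponent of support points from $1/2+1/(2p)$ to $1$. At $p=50$, for example, the exponent rises from $0.51$ to $1$.

Other constructions are known to reach $n^{-1}$ up to logarithms. They include classical QMC on the cube [8] and, for sufficiently smooth kernels, kernel thinning [9] and minimizers of the kernel discrepancy [20]. In those results the discrepancy that the method controls is itself of that order. Support points reach the QMC rate although their own discrepancy $\sqrt E$ is much larger, and they need no bandwidth or smoothness parameter.

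Classical QMC keeps one advantage. It requires only mixed first derivatives, whereas Theorem 4 requires all derivatives up to order $p$ to reach exponent $1$.

## 3. Generating stable point sets

The algorithms of [15] are guaranteed to find only stationary point sets, and we do not claim that these are stable. Stability can be reached by exchange steps. Such steps are classical in experimental design [10] and have also been used for kernel discrepancies [5, 9].

### 3.1. Algorithm statement

**Algorithm 1 (Random exchange with budget $N$).**

- Draw $x_1,\dots,x_n$ i.i.d. from $F$, and draw $l$ uniformly from $\{0,\dots,N-1\}$.
- Repeat $l$ times:
  - Draw $y\sim F$, and find an index $i$ attaining the maximum in $W(y)$.
  - If $W(y)>V(y)$, replace $x_i$ by $y$.
- Return the point set.

### 3.2. Algorithmic convergence and running time

**Theorem 6 (Convergence).** For every $F$ with finite mean, the output of Algorithm 1 satisfies $\mathbb E\eta\le\sigma/(2N)$. It is therefore stable with probability at least $1-\sigma n^3/(2N)$.

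*Proof.* Let $E_l$ and $\eta_l$ be the energy and defect after $l$ steps. By (2), $\mathbb E(E_l-E_{l+1})=2\,\mathbb E\eta_l/n$. Since $\mathbb EE_0=\sigma/n$ and $E_N\ge0$, summing gives $\sum_{l<N}\mathbb E\eta_l\le\sigma/2$. The second claim follows from Markov's inequality. ∎

The values $V(x_i)$ cost $O(n^2p)$ operations to initialize and $O(np)$ to update. In addition, $\mathbb E|y-Y|$ must be evaluated once for each point $y$ drawn. The guarantees of Theorems 2, 3 and 4(a) thus hold with probability $1-\delta$ after $O(n^2p+\sigma n^4p/\delta)$ operations besides these evaluations. The exponent of $n$ does not depend on $p$.

Already with $N=n$, Theorem 1 gives expected error at most $5\sigma/n$ for its class of integrands, using $O(n^2p)$ operations. From a given initial set with energy $E_0$, the same proof gives $\mathbb E\eta\le nE_0/(2N)$. The exchange steps can therefore be run on the output of the algorithms of [15].

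## 4. Applications

### 4.1. Uncertainty propagation with constrained inputs

Uniform, Beta and exponential inputs do not have soft tails, but they acquire them after a change of variables. The logit of a $\mathrm{Beta}(\alpha,\beta)$ variable has density proportional to $e^{\alpha x}(1+e^x)^{-\alpha-\beta}$. An $\mathrm{Exp}(1)$ variable has the law of $\log(1+e^X)$ with $X$ logistic. Products of these transformed laws have soft tails, and the maps back to the original variables have bounded derivatives of all orders.

One can therefore compute support points in the unconstrained variables and map them back. The resulting design satisfies the rate of Theorem 4(a) for every simulator that is $C^r$ up to the boundary, with polynomially growing local norms.

### 4.2. Density reconstruction after compression

Suppose a posterior with soft tails and a density $f$ with bounded second derivatives is compressed to $n$ stable points. Let $\hat f_t$ be the Gaussian kernel density estimate from these points, with bandwidth $t$. Lemma 2(a) gives, for all $t$ at once,
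$$\|\hat f_t-f\|_\infty\le C\{t^2+t^{-p}D(F,F_n)\}.$$
By Theorem 3, the choice $t=n^{-1/(p+2)}$ gives uniform error $n^{-2/(p+2)}$ up to logarithms. The corresponding rate for $n$ independent draws is $n^{-2/(p+4)}$.

## 5. Conclusion and future work

For targets with soft tails, support points have nearly minimal spatial discrepancy, and they are nearly optimal among equal-weight rules on every Hölder class. Both properties follow from stability under single exchanges, which can be reached in polynomial time.

Three questions remain open. First, we have not determined the sharp power of $\log n$. Second, the constants in Theorems 2–4 depend on $p$, and it would be useful to extend the dimension-free bound of Theorem 1 to more integrands. Third, Theorem 5 does not produce a distribution with a density. For untransformed support points of the uniform distribution on a ball or cube, Theorem 2 settles the spatial discrepancy in the interior, but the rate for general smooth integrands is unknown.
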